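\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Explicit $N$-extremal measures]{Theta functions and moment problems\\ with explicit $N$-extremal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q^{-1}$-Hermite moment problem is the standard example, and apparently the only known one, in which every $N$-extremal measure is explicit. We determine all indeterminate moment problems with this property, where explicit means that the $n$-th mass point is an algebraic function of $n$ or of $q^n$ along arithmetic progressions. If five $N$-extremal measures are of this kind, then all of them are, and the problem belongs to a family built from theta functions. For each base $q$ and degree $m$ the family has $2m-2$ parameters, and $m=1$ is the case of Ismail and Masson. The number five is best possible. Consequences for Stieltjes problems and for the symmetric Al-Salam--Chihara polynomials are discussed.
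\end{abstract}

\maketitle

\section{Introduction}

The $N$-extremal solutions to an indeterminate moment problem are those for which the polynomials are dense in $L^2$. Their supports are the level sets of a meromorphic function, see \cite{Akhi}. Even when this function is known in closed form, as it is for the Al-Salam--Chihara polynomials \cite{ChihI}, its level sets usually are not. Berg and Valent \cite{BergV} found two explicit $N$-extremal measures for the Al-Salam--Carlitz polynomials and two for a birth and death process with quartic rates, see also the recent paper of Berg and Szwarc \cite{BergS}. For Askey's continuous $q^{-1}$-Hermite polynomials \cite{Aske}, Ismail and Masson \cite{IsmaM} found all of them. This example is singled out as exceptional in \cite{AtakK} and \cite{Vale}. Christiansen and Koelink \cite{ChriK} rederived it from a self-adjoint difference operator for the symmetric Al-Salam--Chihara polynomials. They note that it may be the only known example, and they regard the appearance of the $N$-extremal measures as a coincidence.

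In this paper we determine when the coincidence occurs. We call a discrete measure algebraic if its $n$-th mass point is an algebraic function of $n$ or of $q^n$, the function being allowed to depend on a residue class of $n$. This covers the explicit measures just mentioned and the infinite grids of the Askey scheme and its $q$-analogue. No assumption is made on the masses or the recurrence coefficients. We prove that \emph{an indeterminate moment problem has at most four algebraic $N$-extremal measures, unless all its $N$-extremal measures are algebraic}, and we list the problems for which the second alternative holds.

The idea is that five algebraic supports give five products of sines, or of theta functions, in one two-dimensional space. Their arguments are algebraic functions, which we show may be treated as independent variables. This produces an arrangement of lines in five colours, and a convexity argument forces all the lines to be parallel. Pencils with several members that split into linear pieces have been studied by Falk and Yuzvinsky \cite{FalkY} and Pereira and Yuzvinsky \cite{PereY}. The result closest to our Lemma \ref{lem:five} is due to Pereira and Pirio \cite{PereP}: on a two-dimensional complex torus the number of linear fibres, when finite, is at most six. We need the sharp bound four for real slopes, and our proof is different. The passage to independent variables is in the spirit of Ax \cite{Ax}.

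In Section \ref{sec:theta} we fix the notation and construct the family of moment problems, together with all their $N$-extremal measures. Section \ref{sec:main} contains the classification, Theorem \ref{thm:main}. We first prove the lemma on lines, then exclude mass points of power growth, and finally treat geometric growth. In Section \ref{sec:special} we characterize the $q^{-1}$-Hermite problem, show that $\be=0$ and $\be=1/q$ are the only exceptional parameters for the symmetric Al-Salam--Chihara polynomials, and give a problem with exactly four algebraic $N$-extremal measures.

\section{$N$-extremal measures and theta functions}\label{sec:theta}

All moment problems are Hamburger problems of total mass one. By a Pick function we mean a transcendental meromorphic function on $\C$ that is real on $\R$ and maps the upper half-plane into itself. Such a function $\Phi$ takes real values only on $\R$ and is locally injective there. Its partial fraction expansion gives
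\begin{equation}\label{eq:pick}
|\Phi(x)|\le C|x|^2/\dist\bigl(x,\Phi^{-1}(\infty)\bigr),\qquad |x|\ge1 .
\end{equation}
The quotient of two real entire functions of order zero whose zeros are real, simple, strictly interlacing and infinite in number is a Pick function up to sign, see \cite[Lecture 27]{Levi}.

We recall the following from \cite[Chapters 2, 3]{Akhi}. To an indeterminate problem belong real entire functions $B,D$ of minimal exponential type and without common zeros, such that $f=B/D$ is a Pick function and the $N$-extremal solutions are
\begin{equation}\label{eq:mu}
\mu_t=\sum_{\la\in\La_t}\frac{\delta_\la}{W(\la)},\qquad \La_t=f^{-1}(t),\quad W=B'D-BD',\quad t\in\R\cup\{\infty\}.
\end{equation}
The sets $\La_t$ partition $\R$, and any two of them interlace. By M.~Riesz's theorem, a solution $\mu$ is $N$-extremal if and only if the polynomials are dense in $L^2(\mu)$. Acting on $(B,D)$ by $SL_2(\R)$ only relabels the $\mu_t$, so any finitely many values of $t$ may be assumed finite.

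\begin{defn}
An increasing sequence $\la_n\to\infty$ is \emph{of power type} if there are $M\ge1$ and algebraic functions $\vp_0,\dots,\vp_{M-1}$ with $\la_{Mn+r}=\vp_r(n)$ for $0\le r<M$ and all large $n$. It is \emph{of type $q$}, $0<q<1$, if instead $\la_{Mn+r}=\vp_r(q^{-n})$. Here each $\vp_r$ is one fixed branch near $+\infty$. The \emph{ends} of a discrete set $\La\subset\R$ are $\La\cap(0,\infty)$ and $(-\La)\cap(0,\infty)$, listed increasingly. A measure with support $\La$ is \emph{algebraic} if, for some $q$, each end is finite, of power type or of type $q$.
\end{defn}

The data $M,\vp_r,q$ may vary from one measure to another.

To construct examples we need a criterion for $N$-extremality. The residue argument below is similar to that of Kuznetsov \cite{Kuzn}, and more general density criteria are given by Borichev and Sodin \cite{BoriS}.

\begin{lemma}\label{lem:dense}
Let $B,D$ be real entire functions without common zeros such that $B/D$ is a Pick function. Let $\omega(x)=\exp(\kappa\log^2|2x|)$ with $\kappa>0$, and suppose that for large $|x|$
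\begin{equation}\label{eq:growth}
|B(x)|+|D(x)|\asymp\omega(x)\quad(x\in\C),\qquad W(x)\ge c\,\omega(x)^2/|x|\quad(x\in\R).
\end{equation}
Then the measures \eqref{eq:mu}, divided by a common constant, are all the $N$-extremal solutions to an indeterminate moment problem.
\end{lemma}

\begin{proof}
Let $t\ne t'$ be finite and put $B_t=B-tD$. By Jensen's formula $\La_t$ has $O(\log r)$ points in $[-r,r]$. So $\mu_t$ has finite moments, and there are arbitrarily large circles on which $\dist(x,\La_t\cup\La_{t'})\ge|x|^{7/8}$. On these circles $|B_t|,|B_{t'}|\ge c\,\omega/|x|^2$, by \eqref{eq:pick} applied to $B/B_t$, $D/B_t$ and the same quotients for $t'$. Hence the residues of $(t-t')x^n/(B_tB_{t'})$ add up to zero. They equal $\la^n/W(\la)$ on $\La_t$ and $-\la^n/W(\la)$ on $\La_{t'}$, so $\mu_t$ and $\mu_{t'}$ have the same moments.

Let $h\in L^2(\mu_t)$ be orthogonal to the polynomials. Then for all $n\ge0$
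\[
H(x):=\int\frac{h(\la)\,d\mu_t(\la)}{x-\la}=\frac1{(2x)^n}\int\frac{(2\la)^nh(\la)\,d\mu_t(\la)}{x-\la}.
\]
Since $\sum(1+|\la|)^{-1/2}<\infty$, \eqref{eq:growth} gives
\[
\|(2\la)^n\|_{L^2(\mu_t)}\le C\sup_y e^{(n+3/4)y-\kappa y^2}=Ce^{(n+3/4)^2/4\kappa}.
\]
Taking $n=\lfloor2\kappa\log|2x|\rfloor$ we get $|H(x)|\le C|x|^{3/4}/(\omega(x)\dist(x,\La_t))$. The entire function $B_tH$ is thus $O(|x|^{-1/8})$ on our circles, so it vanishes and $h=0$. Therefore each $\mu_t$ is $N$-extremal. There are no others, as the supports cover $\R$.
\end{proof}

For $0<q<1$ let $\theta(z)=(z,q/z;q)_\infty$ in the notation of \cite{GaspR}, so that
\begin{equation}\label{eq:theta}
\theta(q^nz)=(-z)^{-n}q^{-n(n-1)/2}\theta(z),\qquad n\in\Z.
\end{equation}
As in \cite{ChriK} we use the grids $Z(\al)=\{x_k(\al)\mid k\in\Z\}$ with $x_k(\al)=\frac12(\al^{-1}q^{-k}-\al q^k)$. They partition $\R$ as $\al$ runs through $(q,1]$. Put
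\[
G_\al(x)=\theta(\al z)\theta(-\al/z),\qquad x=\tfrac12(z-z^{-1}).
\]
This is a real entire function of $x$ whose zeros are simple and form $Z(\al)$. By \eqref{eq:theta} it is multiplied by $-z^2/q$ when $z$ is replaced by $z/q$.

\begin{thm}\label{thm:family}
Let $m\ge1$ and $q<\al_1<\be_1<\dots<\al_m<\be_m\le1$. There is exactly one indeterminate moment problem having $N$-extremal measures with supports $\bigcup_iZ(\al_i)$ and $\bigcup_iZ(\be_i)$. Put $B=\pm\prod_iG_{\al_i}$ and $D=\prod_iG_{\be_i}$, with the sign that makes $W>0$. The $N$-extremal solution $\mu_t$ is supported on the $m$ grids $Z(\ga)$ for which $\ga\in(q,1]$ and $(B/D)(x_0(\ga))=t$, and
\begin{equation}\label{eq:masses}
\mu_t(\{x_k(\ga)\})=\frac{c}{W(x_0(\ga))}\,\frac{1+\ga^2q^{2k}}{1+\ga^2}\,\ga^{4mk}q^{k(2mk-1)},
\end{equation}
where $c$ is independent of $t$, $\ga$ and $k$.
\end{thm}

\begin{proof}
Let $\kappa=m/\log(1/q)$. The function $(|B|+|D|)\exp(-\kappa\log^2|z|)$ is continuous, positive and invariant under $z\mapsto qz$. Since $\log^2|z|=\log^2|2x|+o(1)$, the first estimate in \eqref{eq:growth} holds. The zeros of $B$ and $D$ interlace, so $f=B/D$ is a Pick function. It is invariant under $z\mapsto qz$, so each $\La_t$ is a union of grids, and by interlacing there are $m$ of them.

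The function $\frac12(z+z^{-1})W$ is the Wronskian of $B$ and $D$ with respect to $\log z$. It is positive for $z>0$ and is multiplied by $(z^2/q)^{2m}$ when $z$ is replaced by $z/q$. This gives the second estimate in \eqref{eq:growth} as well as \eqref{eq:masses}, and Lemma \ref{lem:dense} applies.

For uniqueness, relabel so that the two supports are $\La_0$ and $\La_\infty$. By Hadamard's theorem the functions of minimal type in \eqref{eq:mu} are constant multiples of the present $B$ and $D$. This determines the normalized measures $\mu_t$.
\end{proof}

We call these moment problems, and their images under real affine changes of $x$, \emph{theta problems}.

\section{Classification of the moment problems}\label{sec:main}

In this section we show that the list in Theorem \ref{thm:family} is complete.

\begin{thm}\label{thm:main}
For an indeterminate moment problem the following are equivalent.
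\begin{enumerate}
\item[(i)] Five of its $N$-extremal measures are algebraic.
\item[(ii)] All of its $N$-extremal measures are algebraic.
\item[(iii)] It is a theta problem.
\end{enumerate}
\end{thm}

Theorem \ref{thm:family} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. From now on we assume (i), for the real values $t_1<\dots<t_5$. We write $B_j=B-t_jD$ and $\La_j=\La_{t_j}$, and we call the indices $j\in\Z/5\Z$ \emph{colours}. For distinct colours $1,j,l$, the function $B_j/B_1$ takes the value
\[
\kappa_{jl}=(t_l-t_j)/(t_l-t_1)
\]
on $\La_l$.

\subsection{Pencils of products of sines}

\begin{lemma}\label{lem:five}
Let $A,A'$ be quotients of complex-valued real-analytic functions on $\R^d$. Suppose that each $A_j=A-t_jA'$, $1\le j\le5$, is the product of a nowhere vanishing analytic function and integer powers of finitely many factors $\sin\pi(a\cdot y-c)$, with $a\in\Z^d\setminus\{0\}$ and $c\in\R$. Give a hyperplane the colour $j$ if $A_j$ has higher order along it than some other $A_i$. Then hyperplanes of different colours are parallel.
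\end{lemma}

\begin{proof}
By the multiplication formula for the sine we may take the vectors $a$ primitive, and equal whenever they are proportional. Any two of the $A_j$ span all five, so along each hyperplane at least four of them have the minimal order. After removing a common product of sines, the $A_j$ are therefore analytic, and $A_j$ vanishes exactly on the hyperplanes of colour $j$. No hyperplane has two colours.

Suppose that two hyperplanes of different colours cross. Restrict everything to a two-dimensional plane on which the forms $a$ remain pairwise non-proportional. We obtain coloured lines in finitely many directions, which we label by the forms $a$. Let $k_j(a)$ be the number of factors of $A_j$ with the form $a$, and put
\[
I(a)=\{j\mid k_j(a)>0\},\qquad \Delta_j(y)=\sum_ak_j(a)\,|a\cdot y|,\quad y\in\R^2 .
\]
We keep only the $a$ with $I(a)\neq\emptyset$. The lines $a\cdot y=0$, of which there are at least two, cut $\R^2$ into sectors. Two directions are \emph{neighbours} if they bound a sector. We make two claims.
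\begin{enumerate}
\item[(a)] If $l\in I(a)$ and $a\cdot y=0$, then $\Delta_i(y)$ is the same for all $i\ne l$.
\item[(b)] If $a,b$ are neighbours, $i\in I(a)$ and $j\in I(b)$, then $i-j\in\{0,\pm1\}$ modulo $5$.
\end{enumerate}
For (a), consider a line $y_0+\R y$ of colour $l$. On it $A_i=(t_l-t_i)A'\not\equiv0$, and $\Delta_i(y)$ is the mean density of the zeros of this function.

For (b), let $i\ne j$ and take a point where lines of colours $i,j$ and directions $a,b$ meet. All $A_l$ vanish there. The lowest homogeneous term $L_l$ of $A_l$ at this point is a constant times a product of real linear forms, which define the lines of colour $l$ through the point. So no two $L_l$ have a common factor. If $L_i$ and $L_j$ had different degrees, a third $L_l$ would be proportional to one of them. Hence the degrees agree, and $L_l=L-t_lL'$ for all $l$ with suitable forms $L,L'$. The rational function $R=L/L'$ of the direction takes the value $t_l$ exactly along the lines of colour $l$ through the point. Moreover $R$ is real, since $(R-t_i)/(R-t_j)$ is a constant times a real function and takes a finite non-zero real value along a line of a third colour. As the direction crosses the sector from $a$ to $b$, $R$ moves in $\R\cup\{\infty\}$ from $t_i$ to $t_j$ without meeting another $t_l$. This proves (b).

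Choose $c(a)\in I(a)$ for each $a$. On a sector $\Sigma$ between $a$ and $b$ every $\Delta_i$ is linear. By (a), those with $i\notin\{c(a),c(b)\}$ agree on both boundary rays, so they coincide with one linear function $H_\Sigma$. Let $\Sigma'$ be the adjacent sector, between $a$ and $b'$. By (b), $I(a)\subset\{c(b)-1,c(b),c(b)+1\}$. So either $I(a)$ has at most two elements, or it has three and contains $c(b)$. In both cases there is a colour
\[
i\notin I(a)\cup\{c(b),c(b')\}.
\]
The function $\Delta_i$ is linear on $\Sigma\cup\Sigma'$, whence $H_\Sigma=H_{\Sigma'}$. Thus all $H_\Sigma$ are the same linear function. It is non-negative on every sector, hence zero. So some $\Delta_i$ vanishes on a sector, and there is no line of colour $i$. But all five colours pass through a point where two colours cross, a contradiction.
\end{proof}

We apply the lemma to the following functions. Let $[u]$ stand either for $\sin\pi u$ or for $\theta(e^{2\pi iu})$. Let $S$ be the disjoint union of sets $S_1,\dots,S_5$ of size $M$. For $u\in\C^S$ put $\Theta_j(u)=\prod_{s\in S_j}[u_s]$, and write $u-u_\si$ for $(u_s-u_\si)_{s\in S}$. Put $\Pi_1=1$, and for $2\le j\le5$
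\begin{equation}\label{eq:Pi}
\Pi_j(u)=\kappa_{jl}\,\frac{\Theta_j(u)\,\Theta_1(u-u_\si)}{\Theta_1(u)\,\Theta_j(u-u_\si)},
\end{equation}
where $l\notin\{1,j\}$ and $\si\in S_l$ are chosen once for each $j$. The $\Pi_j$ will serve as models for the $B_j/B_1$, which satisfy the relations
\begin{equation}\label{eq:rel}
(t_2-t_1)\Pi_j=(t_2-t_j)\Pi_1+(t_j-t_1)\Pi_2,\qquad j=3,4,5.
\end{equation}

\begin{prop}\label{prop:dim}
Let $Y\subset\R^S$ be a rational subspace containing $(1,\dots,1)$, and let $X$ be a translate of $Y\otimes\C$. Suppose that \eqref{eq:rel} holds on $X$, and that no $[u_r-u_\si]$ with $r,\si$ of different colours vanishes identically on $X$. Then $\dim Y=1$.
\end{prop}

\begin{proof}
If $\dim Y\ge2$, there are $s\in S_i$ and $s'\in S_j$ with $i\ne j$ such that the forms $y_s,y_{s'}$ differ on $Y$. Both equal $1$ at $(1,\dots,1)$, so they are linearly independent. Choose $p\in X$ with $p_s=p_{s'}=0$ and restrict to $u=p+y$, $y\in Y$. Each factor in \eqref{eq:Pi} is then either nowhere zero, or a nowhere vanishing analytic function times a sine as in Lemma \ref{lem:five}. By \eqref{eq:rel} that lemma applies to $A_j=\Pi_j$.

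The factor $[u_s]$ vanishes on the hyperplane $y_s=0$. No factor $[u_r-u_\si]$ does, because it is constant in the direction $(1,\dots,1)$ and would vanish identically. No $[u_r]$ with $r\notin S_i$ does either, since otherwise $y_r=y_s$ on $Y$ and $[u_r-u_s]=[p_r]=0$ on $X$. So this hyperplane has colour $i$. In the same way $y_{s'}=0$ has colour $j$, contradicting Lemma \ref{lem:five}.
\end{proof}

\subsection{Ends of power type}

The counting function of an end of power type is asymptotic to $cr^\rho$ for some $\rho>0$, while that of an end of type $q$ is $O(\log r)$. By interlacing, the five positive ends are therefore of the same kind, and so are the five negative ends.

\begin{prop}\label{prop:power}
No end of any $\La_j$ is of power type.
\end{prop}

\begin{proof}
By reflection, suppose that the positive ends are of power type, with a common $M$. Let $\psi_s$, $s\in S_j$, be the inverses of the $M$ functions $\vp_r$ belonging to $\La_j$, and put $\psi=(\psi_s)_{s\in S}$. The $\psi_s$ are algebraic and real for large $x>0$. By interlacing their differences are bounded, hence convergent power series in $x^{-1/N}$ for some $N$. Moreover $\psi_s(x)\sim c_0x^\rho$ with $c_0>0$, and $0<\rho<1$ because $B_j$ has minimal type. In $\Omega=\{|x|>R,\ |\arg x|<\pi\}$, with $R$ large, we have $|\im\psi_s(x)|\ge c|x|^{\rho-1}|\im x|$. Taking $[u]=\sin\pi u$, we see that $\Theta_j(\psi(x))$ and $B_j(x)$ have the same zeros in $\Omega$.

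\emph{Step 1: the differences $\psi_s-\psi_\si$ are constant.}
Call a holomorphic function on $\Omega$ \emph{tempered} if it grows at most polynomially in each sector $|\arg x|\le\pi-\ep$. A bound $C|x|^{k}/|\im x|^{k'}$ implies temperedness, as one sees by averaging the logarithm of the modulus over unit discs. Since
\[
c\,e^{\pi|\im u|}\min(1,|\im u|)\le|\sin\pi u|\le e^{\pi|\im u|},
\]
it follows from \eqref{eq:pick} that $U_j=(B_j/B_1)\,\Theta_1(\psi)/\Theta_j(\psi)$ is tempered.

Let $\si\in S_l$ with $l\notin\{1,j\}$. As the sets $\La_i$ are disjoint,
\[
V_{j\si}=\Theta_j(\psi-\psi_\si)/\Theta_1(\psi-\psi_\si)
\]
is a well-defined, non-zero, convergent Laurent series in $x^{-1/N}$. At the points where $\psi_\si\in\Z$ we have $U_jV_{j\si}=B_j/B_1=\kappa_{jl}$. At least $cr^\rho$ of these points lie in the disc $|x-r|\le r/8$. Dividing $U_jV_{j\si}-\kappa_{jl}$ by the corresponding Blaschke factors of the disc $|x-r|<r/2$, we obtain
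\begin{equation}\label{eq:small}
U_jV_{j\si}=\kappa_{jl}+O(e^{-cr^\rho}),\qquad|x-r|\le r/8,\quad r\to\infty.
\end{equation}
Hence $B_j/B_1=\Pi_j(\psi(x))(1+O(e^{-cx^\rho}))$ as $x\to+\infty$.

Clear the denominators in one of the relations \eqref{eq:rel} and write it as $E(u)=0$, where $E(u)=\sum_\nu c_\nu e^{\pi i\nu\cdot u}$ is a finite sum over $\nu\in\Z^S$. We have shown that $E(\psi(x))=O(e^{-cx^\rho})$. Fix one of the $\psi_s$ and call it $\psi_0$. Then $E(\psi(x))=\sum_kg_k(x)e^{\pi ik\psi_0(x)}$ is a finite sum whose coefficients $g_k$ are convergent power series in $x^{-1/N}$. If they were not all zero, the terms of lowest order would give a power of $x$ times a non-zero trigonometric polynomial in $\psi_0(x)$. This is not exponentially small, so $E(\psi(x))\equiv0$.

Let $Y\subset\R^S$ be the annihilator of the lattice of those $\nu\in\Z^S$ for which $\nu\cdot\psi$ is constant. It contains $(1,\dots,1)$, and $\psi$ takes its values in a translate $X$ of $Y\otimes\C$. Exponentials of algebraic functions, no two of which differ by a constant, are linearly independent over $\C$; this classical fact is contained in \cite{Ax}. Grouping the terms of $E$ by cosets of the lattice, we conclude that $E=0$ on $X$. Proposition \ref{prop:dim} gives $\dim Y=1$, as required.

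\emph{Step 2: comparison of the two ends.}
Put $z=e^{2\pi i\psi_0(x)}$. By Step 1, $\Theta_j(\psi)$ is a constant times $z^{-M/2}P_j(z)$, where $P_j$ is a polynomial of degree $M$ with all zeros on the unit circle and $P_j(0)=1$. Let $U=(B_2/B_1)P_1(z)/P_2(z)$, a constant multiple of $U_2$. The $V_{2\si}$ are now constants. So by \eqref{eq:small}, $U$ tends to a limit $U_\infty\ne0$ in the discs considered there, and $U=U_\infty$ at every zero of $P_3(z)P_4(z)P_5(z)$ in $\Omega$. Consequently
\[
Q=\frac{U-U_\infty}{P_3(z)P_4(z)P_5(z)}
\]
is tempered. The function $B_2/B_1$ maps the upper half-plane into the upper or the lower half-plane. Letting $x\to\infty$ with $z$ fixed, we see that the non-constant function $U_\infty P_2/P_1$ maps the unit disc into the closure of this half-plane. So its value $U_\infty$ at $0$ lies in the open half-plane.

Let $n_\pm(r)$ be the counting functions of the two ends of $\La_1$. Then $n_+(r)\sim\al r^\rho/2\pi$ with $\al=2\pi Mc_0$. The indicator $h(\eta)=\limsup r^{-\rho}\log|Q(re^{i\eta})|$ is non-positive on $(-\pi,\pi)$. Since $z$ is large in the lower half-plane, $h(-\eta)\le-3\al\sin\rho\eta$ for $0<\eta<\pi$. Choose $\eta_1\in(0,\pi)$ with
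\[
\rho(\pi+\eta_1)<\pi,\qquad 2\sin\rho\eta_1>\sin\rho(\pi+\eta_1).
\]
We can take $\eta_1$ close to $\pi$ if $\rho<\frac12$, and close to $\pi/\rho-\pi$ otherwise. Apply the trigonometric convexity of $h$, see \cite[Lecture 8]{Levi}, on $[-\eta_1,\pi-\ep]$ and let $\ep\downarrow0$. This gives
\[
h(\eta)\le-3\al\sin\rho\eta_1\,\frac{\sin\rho(\pi-\eta)}{\sin\rho(\pi+\eta_1)}<-\tfrac32\al\sin\rho(\pi-\eta),\qquad0<\eta<\pi.
\]

Fix $\eta_0<\pi$ so close to $\pi$ that $2\pi c_0\sin\rho\eta_0>\frac32\al\sin\rho(\pi-\eta_0)$. The function
\[
g=(B_2-U_\infty B_1)/(B_2-\overline{U_\infty}B_1)
\]
is holomorphic in the closed upper half-plane, with $|g|\le1$ there and $|g|=1$ on $\R$. On the ray $\arg x=\eta_0$ we have $g=O(|Q|+|z|)$. So the subharmonic function
\[
\log|g(re^{i\eta})|+\tfrac32\al r^\rho\sin\rho(\pi-\eta),\qquad\eta_0\le\eta\le\pi,
\]
is negative far out on this ray, and it vanishes on the negative axis. By the Phragm\'en--Lindel\"of principle it is at most a constant times the harmonic measure of a bounded segment of the ray. Comparing normal derivatives on the negative axis, we get $|g'(-r)|\ge\frac32\al\rho r^{\rho-1}-\ep(r)$, where $\ep$ is integrable at infinity. On $\R$ the function $g$ winds monotonically around the unit circle, passing one point of $\La_1$ in each turn. Therefore
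\[
n_-(r)\ge(\tfrac32+o(1))\,n_+(r).
\]
So the negative ends are of power type as well. The same argument then gives $n_+(r)\ge(\frac32+o(1))\,n_-(r)$, which is absurd.
\end{proof}

\subsection{Ends of type $q$}

For theta functions we need a substitute for the linear independence of exponentials. The next lemma is of Ax--Lindemann type, and its proof is a stabilizer argument of the usual kind.

\begin{lemma}\label{lem:ax}
Let $\mathbf s=(s_\si)_{\si\in S}$ be a finite family of non-zero meromorphic functions on a compact Riemann surface $\mathcal C$. Let $Y\subset\R^S$ be the annihilator of those $\nu\in\Z^S$ for which the monomial $\mathbf s^\nu$ is constant. Let $X\subset(\C^*)^S$ be the coset of the torus $\exp(Y\otimes\C)$ in which $\mathbf s$ takes its values. Suppose that $\Phi$ is meromorphic on $X$ and invariant under $z\mapsto q^yz$ for $y\in Y\cap\Z^S$. If $\Phi\circ\mathbf s$ is defined and vanishes identically, then $\Phi=0$.
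\end{lemma}

\begin{proof}
Let $\mathcal C^\circ$ be the complement of the zeros and poles of the $s_\si$. Let $\mathcal Z$ be the smallest analytic subset of $X$ that contains $\mathbf s(\mathcal C^\circ)$ and is invariant under the maps $z\mapsto q^yz$. It suffices to show that $\mathcal Z=X$.

In a local parameter $\ep$ at a point of $\mathcal C$ write $\mathbf s=\ep^v\mathbf h(\ep)$, where $v$ is the vector of orders. Then $v\in Y\cap\Z^S$, and $\mathbf h$ maps a disc holomorphically into $X$. Fix $\tau\in\C^*$. For $\ep=q^n\tau$ with $n$ large we have $\tau^v\mathbf h(\ep)=q^{-nv}\mathbf s(\ep)\in\mathcal Z$. These $\ep$ accumulate at $0$, so $\tau^v\mathbf h(\ep)\in\mathcal Z$ on the whole disc. As $\tau$ is arbitrary, $\tau^v\mathbf s(\ep)\in\mathcal Z$ for all $\tau$ and small $\ep\ne0$. By analytic continuation $\tau^v\mathbf s(\mathcal C^\circ)\subset\mathcal Z$, and by minimality $\tau^v\mathcal Z\subset\mathcal Z$. The vectors $v$ span $Y$, because a function on $\mathcal C$ without zeros and poles is constant. Hence $\mathcal Z$ is invariant under the whole torus.
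\end{proof}

\begin{prop}\label{prop:elliptic}
There are $q\in(0,1)$, an algebraic function $s$ and a meromorphic function $F$ on $\C^*$ with $F(qz)=F(z)$, such that $f(x)=F(s(x))$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:power} the infinite ends of $\La_j$ are of type $q_j$, say. The counting function of $\La_j$ is then asymptotic to a positive rational multiple of $\log r/\log(1/q_j)$. By interlacing, the $q_j$ are rational powers of each other. Now substitute suitable rational powers of the variable in the Puiseux series of the $\vp_r$, and split the sequences into subsequences. This gives $q$ and $N$ such that each $\La_j$ is, up to a finite set, a finite disjoint union of sequences $\vp(q^{-n})$, where $\vp$ is algebraic and meromorphic at $\infty$, with a pole of order exactly $N$.

For each $\vp$ the equation $\vp(s)=w^N$ has $N$ solutions $s(w)$ that are algebraic and have a simple pole at $w=\infty$. Let $S_j$ be the family of all these solutions for $\La_j$, and let $\mathbf s$ be the vector of all of them. For large $|w|$ we have $w^N\in\La_j$ if and only if $s(w)\in q^\Z$ for some $s\in S_j$, which is then unique. By interlacing, the $S_j$ have a common size $M$. We use \eqref{eq:Pi} with $[u]=\theta(e^{2\pi iu})$ and in the variables $z_s=e^{2\pi iu_s}$, so that $\Theta_j(z)=\prod_{s\in S_j}\theta(z_s)$.

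The function $U_j(w)=(B_j/B_1)(w^N)\,\Theta_1(\mathbf s)/\Theta_j(\mathbf s)$ is holomorphic for large $|w|$. By \eqref{eq:pick} and \eqref{eq:theta} it grows at most polynomially on the circles $|w|=r_0q^{-n}$, for generic $r_0$. So it is meromorphic at $\infty$. Let $\si\in S_l$ with $l\notin\{1,j\}$, and define $w_n$ by $\si(w_n)=q^{-n}$. By \eqref{eq:theta},
\begin{equation}\label{eq:K}
\kappa_{jl}=U_j(w_n)V(w_n)K(w_n)^n,\qquad V=\frac{\Theta_j(\mathbf s/\si)}{\Theta_1(\mathbf s/\si)},\quad K=\frac{\prod_{s\in S_j}s}{\prod_{s\in S_1}s}.
\end{equation}
Here $K$ is holomorphic and non-zero at $\infty$. Since the $\La_i$ are disjoint, $V$ is a non-zero meromorphic germ at $\infty$.

Write $\kappa_{jl}/(U_jV)=\si^{-k}J$, with $k\in\Z$ and $J$ holomorphic and non-zero at $\infty$. Then $J(w_n)=(q^{-k}K(w_n))^n$. As $w_n\sim cq^{-n}$, we have $K(w_n)^n\sim K(\infty)^n$, which forces $q^{-k}K(\infty)=J(\infty)=1$. So $\log J(w_n)=n\log(q^{-k}K(w_n))$ for large $n$. A germ that is meromorphic at $\infty$ cannot take the value $n$ at $w_n$ for all large $n$. Therefore $K\equiv q^k$.

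Multiplying one member of $S_j$ by a power of $q$ does not affect our description of $\La_j$. So we may assume that $K=1$ for every $j$. Then \eqref{eq:K} gives $U_jV\equiv\kappa_{jl}$, that is,
\begin{equation}\label{eq:exact}
(B_j/B_1)(w^N)=\Pi_j(\mathbf s(w)).
\end{equation}

Regard $\mathbf s$ as a family of functions on a compact Riemann surface, and take $Y$ and $X$ from Lemma \ref{lem:ax}. The orders at $w=\infty$ show that $(1,\dots,1)\in Y$. Since $K=1$, neither $\prod_{s\in S_j}z_s$ on $X$ nor $\sum_{s\in S_j}y_s$ on $Y$ depends on $j$. By \eqref{eq:theta}, the map $z\mapsto q^yz$ multiplies $\theta(z_s)/\theta(z_s/z_\si)$ by
\[
(-z_s)^{-y_\si}z_\si^{\,y_\si-y_s}q^{-y_sy_\si+y_\si(y_\si+1)/2}.
\]
The product of these factors over $S_j$ does not depend on $j$, so $\Pi_j$ is invariant. By \eqref{eq:exact} and Lemma \ref{lem:ax}, the relations \eqref{eq:rel} hold on $X$. The other hypothesis of Proposition \ref{prop:dim} holds because the $\La_i$ are disjoint, and we obtain $\dim Y=1$. Thus all members of $S$ are constant multiples of a single $s$, and \eqref{eq:exact} expresses $B_2/B_1$, and hence $f$, as a $q$-periodic function of $s$.
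\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By analytic continuation, the identity $f=F(s)$ of Proposition \ref{prop:elliptic} holds for every branch of $s$. No branch tends to $0$ or $\infty$ at a finite point, since otherwise a level set of $f$ would accumulate there.

Let $g$ be in the Galois group of the splitting field of $s$ over $\C(x)$. Then $F(s)=F(gs)$, whereas $F(z_1)-F(z_2)$ does not vanish on all of $(\C^*)^2$. By Lemma \ref{lem:ax} some non-trivial monomial in $s$ and $gs$ is constant. So $g$ multiplies $s'/s$ by a rational number. The group is finite, so this number is $\pm1$, and $gs=c_gs^{\pm1}$.

The maps $z\mapsto c_gz^{\pm1}$ form a finite group under which $F$ is invariant. Let $n$ be the order of its subgroup of rotations. If there were only rotations, $s^n$ would be a non-constant rational function without finite zeros or poles. So there is $c\ne0$ such that $s^n+cs^{-n}$ is rational without finite poles. Since $F$ is a function of $z^n$, we may replace $s^n$ by $s$ and $q^n$ by $q$. We arrive at
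\[
f(x)=F(s),\qquad s+c/s=P(x),\qquad F(qz)=F(z)=F(c/z),
\]
with a polynomial $P$. In particular, $P(x)=P(x')$ implies $f(x)=f(x')$. If $\deg P\ge2$, this happens for some large $x$ and $x'$ in opposite half-planes, which is impossible for a Pick function. So $P$ has degree one, and after rescaling $s$ we have $x=b+s+c/s$.

If $F(z)$ is real, then $b+zq^k+cq^{-k}/z$ is real for every $k\in\Z$. Hence $b$ and $c$ are real. If $c>0$, the involution $z\mapsto cq/z$ preserves $F$ and fixes $z=\sqrt{cq}$, where $dx/ds\ne0$. Then $f$ would fail to be locally injective at a real point. So $c<0$, and a real affine change of $x$ together with a rescaling of $s$ gives $x=\frac12(s-s^{-1})$.

Every $\La_t$ is now a finite union of grids $Z(\ga)$. Any two of these sets interlace, so they have the form considered in Theorem \ref{thm:family}. The uniqueness statement there completes the proof.
\end{proof}

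\begin{remark}
A theta problem arises from any two of its $N$-extremal measures. So for fixed $q$ and $m$ the problems of Theorem \ref{thm:family} depend on $2m-2$ real parameters. Their functions $B,D$ and their $N$-extremal measures are explicit. For $m\ge2$ we do not have closed formulas for the recurrence coefficients in general.
\end{remark}

\section{Special cases and further results}\label{sec:special}

\subsection*{Continuous $q^{-1}$-Hermite polynomials}

For $m=1$ the masses \eqref{eq:masses} are proportional to $\ga^{4k}(1+\ga^2q^{2k})q^{k(2k-1)}$, and we recover the measures of Ismail and Masson \cite{IsmaM}. For general $m$, the ratios of consecutive large points of $\bigcup_iZ(\al_i)$ approach the numbers $\al_{i+1}/\al_i$ and $\al_1/(q\al_m)$ in turn. They converge only if the $\al_i$ form a geometric progression with ratio $q^{-1/m}$, and then the union is a single grid in base $q^{1/m}$. In all other cases the problem is not an affine image of a $q^{-1}$-Hermite problem in any base. If we insist on a single formula for the mass points, the classical example is unique.

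\begin{cor}
Suppose that five $N$-extremal measures are algebraic with $M=1$. Then, up to an affine change of variable, the moment problem is a continuous $q^{-1}$-Hermite problem.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} it is a theta problem. For the five given measures the ratios of consecutive mass points converge, so their supports are single grids in base $q^{1/m}$. Now use the uniqueness in Theorem \ref{thm:family}.
\end{proof}

\subsection*{Stieltjes problems}

If an indeterminate problem has a solution on $[0,\infty)$, then it has an $N$-extremal solution there, see \cite{Chih}. The supports in Theorem \ref{thm:family} are unbounded in both directions, so we get the following result. It applies to the Stieltjes--Wigert, $q$-Laguerre and Al-Salam--Carlitz problems, and to all indeterminate problems coming from birth and death processes.

\begin{cor}
An indeterminate moment problem with a solution supported on a half-line has at most four algebraic $N$-extremal measures.
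\end{cor}

\subsection*{Symmetric Al-Salam--Chihara polynomials}

These polynomials are defined by
\[
2xh_n=h_{n+1}+q^{-n}(1-q^n)(1+\be q^{1-n})h_{n-1},\qquad h_{-1}=0,\quad h_0=1 .
\]
The moment problem is indeterminate for $\be\ge0$. For $\be=0$ and $\be=1/q$ it is the $q^{-1}$-Hermite problem in base $q$ and $q^2$, respectively, see \cite{ChriI}, \cite{ChriK}.

\begin{cor}
If $\be>0$ and $\be\ne1/q$, then at most four of the $N$-extremal measures are algebraic.
\end{cor}

\begin{proof}
We first identify $B$ and $D$, following \cite{ChihI}. With $x=\frac12(z-z^{-1})$, the recurrence gives
\[
\sum_{n=0}^\infty h_n(x)\frac{q^{n(n-1)/2}}{(q;q)_n}t^n=\frac{(-tz,t/z;q)_\infty}{(-\be t^2;q^2)_\infty}.
\]
Let $E_\pm(x)$ be the numerator at $t=\pm i/\sqrt\be$. By Darboux's method $h_n=c_n(i^{-n}E_++i^nE_-+o(1))$, with $c_n$ independent of $x$. The Christoffel--Darboux formula then shows that $B(x)D(x')-D(x)B(x')$ is a non-zero multiple of $E_+(x)E_-(x')-E_-(x)E_+(x')$. So $E_+$ is a linear combination of $B$ and $D$. Its zeros are
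\[
x=\tfrac i2\bigl(\sqrt\be\,q^{-k}+q^k/\sqrt\be\bigr),\qquad k\ge0 .
\]

Suppose that this is a theta problem in base $\tilde q$, with $x=b+\frac a2(\tilde z-\tilde z^{-1})$ and $a>0$. Then the divisor of $E_+$ in the $\tilde z$-plane is invariant under multiplication by $\tilde q$. So the zeros above include a sequence $b+A\tilde q^{-n}+A'\tilde q^{\,n}$ with $AA'=-a^2/4$. Comparison for large $n$ gives $\tilde q=q^l$ for an integer $l\ge1$, and then $b=0$ and $a=1$. Thus we may take $\tilde z=z$.

The divisor of $E_+$ in the $z$-plane consists of the points $i\sqrt\be\,q^{-k}$ and $iq^k/\sqrt\be$, $k\ge0$. Near infinity it agrees with the progression $i\sqrt\be\,q^\Z$, taken with multiplicity one. By invariance it agrees with this progression everywhere. Hence $1/\sqrt\be=q\sqrt\be$, so $\be=1/q$. For all other $\be>0$, Theorem \ref{thm:main} gives the claim.
\end{proof}

\subsection*{Exactly four algebraic measures}

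We finally show that five cannot be replaced by four in Theorem \ref{thm:main}. The product of two theta quotients used here also appears in the webs $\mathcal E_\tau$ of \cite{PereP}.

\begin{prop}
There is an indeterminate moment problem with exactly four algebraic $N$-extremal measures.
\end{prop}

\begin{proof}
Take a real $b\notin Z(1)\cup Z(\sqrt q)$ and $c>0$ with $\sqrt c<\dist(b,Z(1)\cup Z(\sqrt q))$. For $x=y+c/y$ put
\[
B(x)=\pm G_1(b+y)\,G_1(b+c/y),\qquad D(x)=G_{\sqrt q}(b+y)\,G_{\sqrt q}(b+c/y).
\]
These are real entire functions of $x$. Their zeros are the images of $Z(1)-b$ and $Z(\sqrt q)-b$ under $y\mapsto y+c/y$, which is increasing on $\R\setminus[-\sqrt c,\sqrt c]$. So the zeros are simple and interlace.

As $x\to\infty$ we may take $y=x+O(1/x)$. The second factors then tend to non-zero constants, and their derivatives are $O(x^{-2})$. Hence \eqref{eq:growth} for the pair $B,D$ follows from \eqref{eq:growth} for the pair $G_1,G_{\sqrt q}$. With the right sign $B/D$ is a Pick function, and Lemma \ref{lem:dense} gives a moment problem. Clearly $\mu_0$ and $\mu_\infty$ are algebraic.

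As a function of $z$, the quotient $G_1/G_{\sqrt q}$ equals
\[
\xi(z)=\frac{\theta(z)\theta(-z)}{z\,\theta(\sqrt q\,z)\theta(-\sqrt q\,z)}.
\]
It has degree two on $\C^*/q^\Z$, and it satisfies $\xi(-1/z)=\xi(z)$ and $\xi(z)\xi(\pm\sqrt q\,z)=\mp q^{-1/2}$. Define $z$ and $z'$ near $x=\infty$ by $\frac12(z-1/z)=b+y$ and $\frac12(z'-1/z')=b+c/y$, with $z\sim2x$ and $z'$ tending to a positive limit. Up to a fixed sign, $B/D$ equals $\xi(z)\xi(z')$. Now
\[
\xi(z)\xi(z')=\mp q^{-1/2}\iff z/z'\in\pm q^{\Z+1/2}\ \text{ or }\ zz'\in\mp q^{\Z+1/2}.
\]
Both $z/z'$ and $zz'$ are real algebraic functions of $x$ with a simple pole at $\infty$. One of the two conditions describes the positive end and the other the negative end. So $\mu_t$ is also algebraic for $t=\pm q^{-1/2}$.

The large positive zeros of $B$ are $R(q^{-k})$, where $R(u)=y+c/y$ with $y=\frac12(u-u^{-1})-b$. In a theta problem they would have the form $A\tilde q^{-n}+b'+A'\tilde q^{\,n}$ along a progression $k=mn+r$. Comparing growth gives $\tilde q=q^m$, so $R$ would be a Laurent polynomial. But $R$ has poles in $\C^*$. Thus we do not have a theta problem, and by Theorem \ref{thm:main} there is no fifth algebraic measure.
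\end{proof}

\begin{thebibliography}{99}

\bibitem{Akhi} N.~I.~Akhiezer, \emph{The Classical Moment Problem and Some Related Questions in Analysis}, Oliver and Boyd, 1965.

\bibitem{Aske} R.~Askey, \emph{Continuous $q$-Hermite polynomials when $q>1$}, in: $q$-Series and Partitions, IMA Vol. Math. Appl. 18, Springer, 1989, 151--158.

\bibitem{AtakK} N.~M.~Atakishiyev and A.~U.~Klimyk, \emph{Duality of $q$-polynomials, orthogonal on countable sets of points}, arXiv:math/0411249.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BergS} C.~Berg and R.~Szwarc, \emph{Special $N$-extremal solutions to indeterminate moment problems}, arXiv:2603.26302.

\bibitem{BergV} C.~Berg and G.~Valent, \emph{The Nevanlinna parametrization for some indeterminate Stieltjes moment problems associated with birth and death processes}, Methods Appl. Anal. 1 (1994), 169--209.

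\bibitem{BoriS} A.~Borichev and M.~Sodin, \emph{The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line}, J. Anal. Math. 76 (1998), 219--264.

\bibitem{Chih} T.~S.~Chihara, \emph{On indeterminate Hamburger moment problems}, Pacific J. Math. 27 (1968), 475--484.

\bibitem{ChihI} T.~S.~Chihara and M.~E.~H.~Ismail, \emph{Extremal measures for a system of orthogonal polynomials}, Constr. Approx. 9 (1993), 111--119.

\bibitem{ChriI} J.~S.~Christiansen and M.~E.~H.~Ismail, \emph{A moment problem and a family of integral evaluations}, Trans. Amer. Math. Soc. 358 (2006), 4071--4097.

\bibitem{ChriK} J.~S.~Christiansen and E.~Koelink, \emph{Self-adjoint difference operators and symmetric Al-Salam--Chihara polynomials}, Constr. Approx. 28 (2008), 199--218.

\bibitem{FalkY} M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, arXiv:math/0603166.

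\bibitem{GaspR} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem{IsmaM} M.~E.~H.~Ismail and D.~R.~Masson, \emph{$q$-Hermite polynomials, biorthogonal rational functions, and $q$-beta integrals}, Trans. Amer. Math. Soc. 346 (1994), 63--116.

\bibitem{Kuzn} A.~Kuznetsov, \emph{Constructing measures with identical moments}, arXiv:1607.08003.

\bibitem{Levi} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{PereP} J.~V.~Pereira and L.~Pirio, \emph{The classification of exceptional CDQL webs on compact complex surfaces}, arXiv:0806.3290.

\bibitem{PereY} J.~V.~Pereira and S.~Yuzvinsky, \emph{Completely reducible hypersurfaces in a pencil}, arXiv:math/0701312.

\bibitem{Vale} G.~Valent, \emph{From asymptotics to spectral measures: determinate versus indeterminate moment problems}, arXiv:math-ph/0512005.

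\end{thebibliography}

\end{document}
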